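\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ust}{u_{\textup{st}}}
\newcommand{\ucw}{u_{\textup{cw}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Arf}{\operatorname{Arf}}

\title{Whitney arcs and unknotting numbers of surfaces in the $4$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the stabilization number of a smooth $2$-sphere in the $4$-sphere never exceeds its Casson-Whitney number. This removes the additive constant from an inequality of Joseph, Klug, Ruppik and Schwartz, and answers one of their questions. The inequality is sharp, and it holds for orientable surfaces of every genus. The proof rests on a classification, by a Rokhlin form, of the parametrizations of a standard immersed surface with double points of both signs. We also deduce that all tubed surfaces of a standard immersion are smoothly unknotted, and that any two surfaces of equal genus are joined by a regular homotopy whose two systems of Whitney disks have the same boundary.
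\end{abstract}

\maketitle

\section{Introduction and Motivation}

A knotted surface $K\subset S^4$ can be undone by adding genus or by allowing double points. Its \emph{stabilization number} $\ust(K)$ is the least number of $1$-handles whose attachment makes it bound a handlebody. Its \emph{Casson-Whitney number} $\ucw(K)$ is the least number of Whitney moves in a regular homotopy to an unknotted surface. Joseph, Klug, Ruppik and Schwartz proved that $\ust(K)\le \ucw(K)+1$ for all $2$-knots \cite[Theorem 1.1]{JKRS}, and asked whether the extra handle can be dropped \cite[Section 7, Question 1]{JKRS}. It can, in every genus.

\begin{theorem}\label{thm:main}
Every closed connected oriented surface $K\subset S^4$, and in particular every $2$-knot, satisfies
\[
\ust(K)\le \ucw(K).
\]
\end{theorem}

Both numbers equal $n$ for the connected sum of $n$ spun trefoils \cite[Section 5]{JKRS}, so no better upper bound in terms of $\ucw$ is possible.

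Halfway through a regular homotopy from a knot to the unknot, one sees an immersed surface carrying two systems of Whitney disks, one leading to each end. The extra handle in \cite{JKRS} is spent on reconciling the boundaries of these systems. We show that the boundaries can always be made equal.

\begin{theorem}\label{thm:boundary}
Let $\Sigma$ be obtained from an unknotted surface of genus $g$ by $n$ finger moves, and let $V_1,\dots,V_n$ be any Whitney system for $\Sigma$. For every genus $g$ surface $K$ with $\ucw(K)\le n$, there is a Whitney system $W_1,\dots,W_n$ for $\Sigma$ which leads to $K$ and has $\partial W_i=\partial V_i$ for all $i$.
\end{theorem}

In the language of \cite{JKRS}, any two $2$-knots $K_0,K_1$ are therefore joined by a doubly arc-standard regular homotopy of length $\max\{\ucw(K_0),\ucw(K_1)\}$. The existence of arc-standard homotopies, of any length, was left open in Remark 3.3 and Question 6 of that paper.

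Tubing together the double points of $\Sigma$ gives embedded surfaces with knot group $\ZZ$. Teichner pointed these out as candidates for exotic unknots \cite[Remark 3.6]{JKRS}. None of them is exotic.

\begin{theorem}\label{thm:tubed}
Let $\Sigma$ be obtained from an unknotted surface by finger moves. For every choice of tubing arcs, the associated tubed surface of $\Sigma$ is smoothly unknotted.
\end{theorem}

We derive all three theorems in Section~\ref{sec:applications} from the following classification. Call an immersion $f\colon S\looparrowright S^4$ \emph{standard} if its image is an unknotted surface with local kinks added. Its \emph{marking} records the preimages of the double points, together with their pairing and their signs. Resolving the double points gives an embedded surface, whose Rokhlin quadratic form we denote by $q_f$.

\begin{theorem}\label{thm:class}
Let $f,f'\colon S\looparrowright S^4$ be standard immersions with the same marking, and suppose that double points of both signs occur. There is an ambient isotopy carrying the map $f$ to the map $f'$ if and only if $q_f=q_{f'}$.
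\end{theorem}

The main step is in Section~\ref{sec:sliding}. A kink or a trivial handle can be slid past two double points at once, by cancelling them first and recreating them afterwards. We show that these slides account for every motion past an even number of double points, and that $q_f$ detects this parity.

The closest earlier results concern spheres and homotopies of length one. That case of Theorem~\ref{thm:main} is \cite[Theorem 1.2]{JKRS}. Dukes \cite{Dukes} recently found and repaired a gap in its proof, and showed that the two Whitney disks can then be given the same boundary. The two motions he uses, a half twist due to Schneiderman and Teichner \cite{ST} and a squared Dehn twist, also provide the base of our induction. For longer homotopies the best smooth bound we know of is that of \cite{JKRS}, which builds on work of Singh \cite{Singh}. Jab{\l}onowski \cite[Proposition 1.3]{Jab} observed that the $+1$ disappears if the stabilized surface need only be \emph{topologically} unknotted. This follows from the unknotting theorem of Conway and Powell \cite{CP} and, in genus one and two, a recent preprint of Conway. Theorem~\ref{thm:class} is an immersed counterpart of the theorem of Montesinos \cite{Mon} and Hirose \cite{Hir} on unknotted surfaces, which we use only in positive genus. Immersed surfaces with group $\ZZ$ have been classified in the topological category by Conway and Miller \cite{CM}.

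We work in the smooth category. Surfaces are closed, connected and oriented unless we say otherwise, and diffeomorphisms preserve orientation.

\section{Background}\label{sec:background}

Throughout, an immersion $f\colon S\looparrowright S^4$ has only transverse double points. Their preimages form the set $P\subset S$ of \emph{marked points}. Each $x\in P$ has a partner $x^*$ with the same image, and carries the sign of that double point. Arcs in $S$ are embedded, with interiors missing $P$. An \emph{accessory arc} joins some $x$ to $x^*$. A \emph{Whitney pair} consists of disjoint arcs from $x$ to $y$ and from $x^*$ to $y^*$, where $x$ is positive and $y$ is negative. We write $T_c$ for the Dehn twist about a curve $c$.

We write $f\simeq f'$ if $f'=\Phi\circ f$ for a diffeomorphism $\Phi$ of $S^4$. Since $f(S)$ lies in a ball, the disk theorem allows us to take $\Phi$ isotopic to the identity. Isotopies of $S$ fix $P$ pointwise unless we say otherwise. If $h$ is the end of such an isotopy, then $f\circ h\simeq f$. Indeed, the generating vector field vanishes on $P$ and the sheets are transverse, so the field extends over $S^4$ (see \cite[Lemma 6.1]{Dukes}).

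\subsection{Whitney systems and tubed surfaces}

A \emph{Whitney system} for an immersed surface $\Sigma$ is a collection of disjoint, embedded, correctly framed Whitney disks which pair all of the double points and whose interiors miss $\Sigma$. It \emph{leads to} $K$ if the Whitney moves along these disks give a surface isotopic to $K$.

By general position, the finger moves of a regular homotopy can be made to precede its Whitney moves \cite[Section 2.2]{JKRS}. A homotopy can also be lengthened by doing and undoing a finger move. Hence $\ucw(K)\le n$ exactly when a surface obtained from an unknotted one by $n$ finger moves has a Whitney system leading to $K$.

\begin{definition}\label{def:tubed}
Let $\Sigma=f(S)$, and let $\alpha_1,\dots,\alpha_n\subset S$ be disjoint arcs, each joining marked points of opposite signs, which together use every double point once. At both ends of each $f(\alpha_i)$ delete a small disk from the other sheet, and join the two new boundary circles by the normal circle bundle of $\Sigma$ over $\alpha_i$. The result is the \emph{associated tubed surface}.
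\end{definition}

The next observation is the content of the proof of \cite[Proposition 3.4]{JKRS}.

\begin{lemma}\label{lem:tubing}
Suppose that the Whitney system $V_1,\dots,V_n$ leads to $K$, and let $\alpha_i$ be one of the two boundary arcs of $V_i$. The surface tubed along $\alpha_1,\dots,\alpha_n$ is obtained from $K$ by $n$ stabilizations.
\end{lemma}

\begin{proof}
The part of $V_i$ outside the $i$th tube is a framed compressing disk for the tubed surface. Its boundary runs along the tube and returns along the other boundary arc $\alpha_i^*$. Tubing and then compressing replaces a strip about $\alpha_i^*$ by two parallel copies of this disk and a strip parallel to $\alpha_i$. This is the Whitney move along $V_i$, and the inverse of a compression is a stabilization.
\end{proof}

\subsection{Three local modifications}

We need parametrized versions of kinks, finger moves and stabilizations. Each has a \emph{trace} in the domain of the modified immersion.

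Write $S^2=\{(z,s)\in\CC\times\mathbb{R} : |z|^2+s^2=1\}$. A map $\varphi\colon D^2\to\CC$ with nondegenerate zeros, none on the boundary, defines an immersion
\[
F_\varphi(z,s)=(z,\,s\varphi(z))\in\CC^2\subset S^4,
\]
with one double point for each zero of $\varphi$. The sphere $F_1$ is unknotted. The spheres $F_z$ and $F_{\bar z}$ have one double point each, and these have opposite signs.

Let $e$ be an immersion and let $\delta$ be an arc disjoint from its marked points. To \emph{add a kink with trace $\delta$}, take the connected sum of $e$ with $F_z$ or $F_{\bar z}$. Parametrize the new summand by a disk neighborhood of $\delta$, called the \emph{foot}, so that $\partial\delta$ maps to the new double point. We denote the result by $e_\delta$, the sign being understood. Adding a kink does not change the fundamental group of the complement.

The parametrization of the new summand does not matter. A diffeomorphism of $S^2$ preserving the pair of poles is isotopic to the identity or to $(z,s)\mapsto(\bar z,-s)$, and the latter is induced by $(z,w)\mapsto(\bar z,-\bar w)$. If such a diffeomorphism fixes the disk along which the sum is formed, then by uniqueness of tubular neighborhoods its extension can be taken to fix a ball about that disk. It then extends over the connected sum. So, up to $\simeq$, the immersion $e_\delta$ depends only on the class of $e$, the sign, and the isotopy class of $\delta$. Moreover,
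\begin{equation}\label{eq:half}
e_\delta\circ\sigma\simeq e_\delta\qquad\text{for the half twist $\sigma$ about $\delta$.}
\end{equation}
Compare \cite[Lemma 3.9]{ST}.

For a finger move or a stabilization, fix two disjoint parametrized disks $B_0,B_1$ in the domain of $e$, containing no marked points. These are the \emph{feet}. Let $N$ be the $4$-ball formed by joining $B_0\times D^2$ to $B_1\times D^2$ with a $1$-handle, whose core ends on the circles $0\times\partial D^2$. A \emph{chart} is an orientation-preserving embedding $\phi\colon N\to S^4$ which agrees with $e$ on the disks $B_i\times 0$ and meets the surface nowhere else. The core of its $1$-handle is the guiding arc. The modified immersion $e^\phi$ is obtained by replacing the two disks in $\phi(N)$ with a fixed local model. The trace of a finger move is the Whitney pair of the Whitney disk that undoes it; it has one arc in each foot. The trace of a stabilization is the core circle of the annulus that replaces the feet.

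When the complement has group $\ZZ$, the image of $e^\phi$ does not depend on $\phi$ up to isotopy; see \cite[Section 2]{JKRS} and \cite[Remark 5.3]{Gabai}. The next lemma keeps track of the parametrization. Its last assertion is a form of the tube trick \cite[Lemma 4.1]{Dukes}.

\begin{lemma}[Change of chart]\label{lem:chart}
Suppose that the complement of $e$ has group $\ZZ$, and let $T$ be the Dehn twist about $\partial B_0$. For any two charts $\phi,\psi$ with the same parametrized feet,
\[
e^\psi\simeq e^\phi\qquad\text{or}\qquad e^\psi\simeq e^\phi\circ T.
\]
Furthermore, $e^\phi\circ T^2\simeq e^\phi$.
\end{lemma}

\begin{proof}
We may move the charts by ambient isotopies that fix the surface pointwise. By uniqueness of tubular neighborhoods, we can assume that they agree on both sets $B_i\times D^2$. Their guiding arcs then differ by a power of a meridian. A full rotation of the factor $D^2$ in $B_0\times D^2$, damped out nearby, changes the guiding arc by a meridian. We can therefore make the two arcs homotopic, hence isotopic, and then equal. The $1$-handles now differ by an element of $\pi_1SO(3)=\ZZ/2$. So $\psi$ can be moved either to $\phi$ or to the chart $\phi'$ whose $1$-handle has an extra full twist.

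Use coordinates $(z,w)$ on a slight enlargement of $\phi(B_0\times D^2)$, in which the surface is $w=0$ and the guiding arc leaves radially along $z=0$. Let $\lambda$ be a product of cutoff functions of $|z|$ and $|w|$, equal to $1$ on $B_0\times D^2$ and to $0$ near the boundary of the enlargement. Set
\[
\Phi(z,w)=\big(\exp(\pm2\pi i\lambda)\,z,\;w\big),
\]
extended by the identity. This map fixes $\phi(B_0\times D^2)$ and puts a full twist in the $1$-handle, so we may take $\phi'=\Phi\circ\phi$. For the appropriate sign it also satisfies $\Phi\circ e=e\circ T$. Hence $\Phi\circ e^\phi=e^{\phi'}\circ T$. Exchanging the roles of the two framings gives $e^{\phi'}\simeq e^\phi\circ T$ as well. Both assertions follow.
\end{proof}

\subsection{Standard immersions}

\begin{definition}
An immersion is \emph{standard} if it is equivalent under $\simeq$ to one obtained from an unknotted embedding by adding kinks along disjoint arcs.
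\end{definition}

This is a property of the oriented image, which is determined up to isotopy by the genus and the numbers of positive and negative double points. The complement of a standard immersion has group $\ZZ$.

\begin{example}\label{ex:model}
We recall why a finger move on the unknot gives two kinks. Let $\varphi_t(x+iy)=x^2-t+iy$ for $|t|\le\frac14$. For $t<0$ this map has no zeros, so it deforms to $1$ and $F_{\varphi_t}$ is unknotted. As $t$ passes $0$ the two hemispheres undergo a finger move. Its trace in $F=F_{\varphi_{1/4}}$ is the pair $(\omega,\omega^*)$ of lifts of $[-\frac12,\frac12]$.

Without changing its zeros, deform $\varphi_{1/4}$ to be constant near the imaginary axis. The hyperplane $x=0$ then splits $F$ as a connected sum of two spheres. Each is defined by a map with a single zero, which deforms to $z$ or $\bar z$. Thus $F$ is standard. The traces of its two kinks are the preimages $a$ of $[\frac12,1]$ and $a'$ of $[-1,-\frac12]$. The arcs $a,\omega,a',\omega^*$ make up a great circle.
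\end{example}

\begin{lemma}\label{lem:closed}
Each of the three modifications takes standard immersions to standard immersions.
\end{lemma}

\begin{proof}
Slide the feet into a small disk away from the existing kinks. By Lemma~\ref{lem:chart}, the image of the modified surface is unchanged up to isotopy if we use a short guiding arc near this disk. The modification is then a connected sum with $F_z$, $F_{\bar z}$, the sphere of Example~\ref{ex:model}, or an unknotted torus.
\end{proof}

\begin{definition}
Let $t$ be an accessory arc, a Whitney pair, or a nonseparating simple closed curve missing $P$. We call $t$ \emph{removable} for $f$ if $f$ is equivalent to a modification, with trace $t$, of a standard immersion $e$. Any such $e$ is a \emph{reduction} of $f$ along $t$.
\end{definition}

In the first two cases, the domain of $e$ is $S$ with the endpoints of $t$ no longer marked. In the third, it is $S$ cut along $t$ and capped with two disks. Removability depends only on the isotopy class of $t$. By definition, every marked point of a standard immersion is an endpoint of a removable accessory arc.

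\begin{lemma}[Exchange]\label{lem:exchange}
Let $t_1,t_2\subset S$ be disjoint. Suppose that $f$ has a reduction along $t_1$ for which $t_2$ is removable. Then $f$ has a reduction along $t_2$ for which $t_1$ is removable.
\end{lemma}

\begin{proof}
Let $e$ be the given reduction of $f$, and let $d$ be a reduction of $e$ along $t_2$. The curve $e(t_2)$ bounds a disk $D$, namely the accessory disk of the kink, the Whitney disk of the finger move, or the cocore of the handle. The modification with trace $t_2$ can be undone in an arbitrarily small neighborhood of $D$.

Now consider the modification with trace $t_1$. Its feet can be taken to miss $t_2$, and its guiding arc, if it has one, misses $D$ by general position. So the two modifications occupy disjoint balls in $S^4$. Undo only the one with trace $t_2$. What remains is a modification with trace $t_1$ of a surface isotopic to the image of $d$. It is standard by Lemma~\ref{lem:closed}, and it is the required reduction.
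\end{proof}

\subsection{Quadratic form calculations}

All homology has $\ZZ/2$ coefficients. Let $c$ be a simple closed curve on an embedded surface $K\subset S^4$. Choose a compact orientable surface $C\subset S^4$ bounded by $c$, normal to $K$ along $c$ and transverse to it elsewhere. Count the interior intersections of $C$ with $K$, and add the obstruction to extending the normal field of $c$ in $K$ to a nonzero normal field on $C$. Modulo $2$ this defines the \emph{Rokhlin form} $q\colon H_1(K)\to\ZZ/2$. It satisfies $q(y+y')=q(y)+q(y')+y\cdot y'$ and has Arf invariant zero \cite{Rok,FK}. We use two elementary identities for quadratic forms:
\begin{align}
q(T_c\,y)&=q(y)+(q(c)+1)(c\cdot y),\label{eq:twist}\\
\Arf\big(y\mapsto q(y)+\xi\cdot y\big)&=\Arf(q)+q(\xi).\label{eq:arf}
\end{align}

Given a marking of $S$, form a surface $\widehat S$ by deleting a small disk about each marked point and joining the circles at $x$ and $x^*$ by an annulus. Let $v_x=v_{x^*}$ be the core of this annulus. An immersion $f$ with this marking gives an embedding of $\widehat S$: near each double point, replace the two disks by the Hopf band with the same oriented boundary. The core of a Hopf band bounds a disk in the complement with framing $\pm1$, so the Rokhlin form takes the value $1$ on $v_x$. The embedding is defined up to twists about the $v_x$, and these preserve the form by \eqref{eq:twist}. We thus obtain a well-defined form $q_f$ on $H_1(\widehat S)$, invariant under $\simeq$, with
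\begin{equation}\label{eq:basic}
q_f(v_x)=1\quad\text{for all }x\in P,\qquad \Arf(q_f)=0.
\end{equation}

An accessory arc or a Whitney pair $t$ closes up to a simple closed curve in $\widehat S$. Its class is defined up to adding those $v_x$ which it crosses once, and adding one of them changes $q_f$ by $1+1=0$. So $q_f(t)$ is well defined.

\begin{lemma}\label{lem:values}
Suppose that $f$ is a modification of an immersion $e$, with trace $t$.
\begin{enumerate}
\item The forms $q_e$ and $q_f$ agree on curves that miss the feet. In particular, $q_f$ and the feet determine $q_e$.
\item We have $q_f(t)=0$. In particular, the form of any immersion vanishes on the Whitney pairs of any Whitney system.
\end{enumerate}
\end{lemma}

\begin{proof}
The modification takes place in a $4$-ball. A curve missing the feet has a spanning surface in the complementary ball. Every homology class for $e$ is represented by such a curve, so (1) follows.

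Likewise $q_f(t)$ can be computed inside the ball. The trace of a stabilization bounds a framed disk in the complement, so its value is $0$. In the other two cases, change the surface outside the ball to a disk or an annulus, so that it becomes a sphere with one or two double points. For a kink, $v_x$ and $t$ form a symplectic basis, and \eqref{eq:basic} gives $q_f(t)=\Arf(q_f)=0$. For a finger move with marked points $x,y,x^*,y^*$, the plane orthogonal to $v_x$ and $t$ contains the nonzero class $v_x+v_y$, on which $q_f$ vanishes. That plane has Arf invariant zero, so again $q_f(t)=\Arf(q_f)=0$.
\end{proof}

\section{Sliding past the double points}\label{sec:sliding}

In this section we show how one removable arc or curve gives rise to many others.

\begin{definition}
A standard immersion is \emph{flexible} if every arc joining marked points of opposite signs is one member of a removable Whitney pair.
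\end{definition}

\begin{definition}
A \emph{cut} $\eta\subset S$ is an accessory arc or a nonseparating simple closed curve missing $P$. Put $P_\eta=P-\partial\eta$. A \emph{free isotopy} of $\eta$ fixes $\partial\eta$ but may cross the points of $P_\eta$.

A \emph{tether} for $\eta$ is an arc $\tau$ from an interior point of $\eta$ to a point $x\in P_\eta$, otherwise disjoint from $\eta$. We write $\eta^\tau$ for the cut obtained by pushing $\eta$ along $\tau$ and across $x$.
\end{definition}

We consider tethers up to isotopy, with the initial point free to slide along $\eta$. This does not affect the isotopy class of $\eta^\tau$. Note that $\eta$ is in turn obtained from $\eta^\tau$ by pushing along a tether.

Orient $\eta$, so that it has a left and a right side. A tether has \emph{type I} if it runs from the left side to a positive point or from the right side to a negative point. Otherwise it has \emph{type II}. For each type, form a graph whose vertices are the tethers of that type. Two vertices span an edge if they leave opposite sides of $\eta$ and have disjoint representatives. Adjacent tethers therefore end at points of opposite signs.

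\begin{lemma}\label{lem:connected}
If $P_\eta$ contains points of both signs, then each of the two graphs is connected.
\end{lemma}

\begin{proof}
We use a group action in the manner of Putman \cite{Put}. Let $\Delta$ be the connected surface with boundary obtained by cutting $S$ along $\eta$. Choose disjoint tethers $\tau_x$ of the given type, one for each $x\in P_\eta$. This is possible because disjoint tethers do not separate $\Delta$. They span a complete bipartite subgraph $\mathcal T$, which is connected because both signs occur.

Let $G$ be the group of mapping classes of $(\Delta,P_\eta)$ generated by pushing single points $x\in P_\eta$ around loops in $\Delta_x=\Delta-(P_\eta-\{x\})$. It acts on the graph. Every vertex lies in a translate of $\mathcal T$. To see this, let $\tau$ be a vertex ending at $x$. It leaves the same side as $\tau_x$, so we may assume that the two agree near $\eta$. Pushing $x$ back along $\tau_x$ and then out along $\tau$ carries $\tau_x$ to $\tau$.

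Next, $G$ has a generating set in which each element fixes a vertex of $\mathcal T$. Given $x$, choose two further points $y,y'\in P_\eta$; there are at least four points in all. By van Kampen's theorem, $\pi_1(\Delta_x,x)$ is generated by the loops missing $\tau_y$ together with any one loop that crosses $\tau_y$ exactly once. The last loop can be chosen to miss $\tau_{y'}$. The corresponding point pushes fix $\tau_y$ or $\tau_{y'}$.

Consequently, for any word $s_1\cdots s_m$ in these generators and their inverses, each subgraph $s_1\cdots s_j\mathcal T$ meets $s_1\cdots s_{j-1}\mathcal T$. So the union of the translates of $\mathcal T$ is connected.
\end{proof}

Suppose that two tethers $\tau,\tau'$ leave the same point of $\eta$ on opposite sides and are otherwise disjoint. Then $\beta=\tau\cup\tau'$ is an arc crossing $\eta$ once. The cuts $\eta^\tau$ and $\eta^{\tau'}$ are the two ways of pushing $\eta$ off $\beta$. They coincide except along the boundary of a bigon $R$, which is a neighborhood of $\beta$.

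\begin{lemma}[Slide]\label{lem:slide}
In this situation, suppose that $f$ has a reduction $e$ along $\eta^\tau$. Suppose also that $\beta$ is either a removable accessory arc for $e$ or one member of a removable Whitney pair for $e$. Then $\eta^{\tau'}$ is removable for $f$.
\end{lemma}

\begin{proof}
Let $t$ denote the accessory arc $\beta$ or the Whitney pair $(\beta,\beta^*)$. We first arrange that $t$ misses both cuts, which needs an argument only for $\beta^*$. In the domain of $e$, take the union of $R$ with $\eta^\tau$ if this cut is an arc, or with the two capping disks if it is a curve. A regular neighborhood of this union consists of a disk whose only marked points are the ends of $\beta$, and possibly a second disk with no marked points. An isotopy fixing $\beta$ pushes $\beta^*$ out of these disks.

By Lemma~\ref{lem:exchange}, $f$ has a reduction $d$ along $t$ for which $\eta^\tau$ is removable. The ends of $\beta$ are not marked points of $d$. So in the domain of $d$, the cuts $\eta^\tau$ and $\eta^{\tau'}$ are isotopic across $R$, and $\eta^{\tau'}$ is removable for $d$. A second application of Lemma~\ref{lem:exchange} shows that $\eta^{\tau'}$ is removable for $f$.
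\end{proof}

\begin{proposition}\label{prop:parity}
Let $\eta_0$ be a removable cut for $f$ such that $P_{\eta_0}$ contains points of both signs. Assume that all standard immersions with the same genus and the same numbers of positive and negative double points as a reduction along $\eta_0$ are flexible. Then every cut $\eta'$ which is freely isotopic to $\eta_0$ and has $q_f(\eta')=0$ is removable for $f$.
\end{proposition}

\begin{proof}
Let $\eta$ be any cut freely isotopic to $\eta_0$. Call a tether $\tau$ for $\eta$ \emph{good} if $\eta^\tau$ is removable for $f$. We claim that if one tether is good, then all are.

Let $\tau$ be good, and let $e$ be a reduction along $\eta^\tau$. If $\tau'$ is adjacent to $\tau$, slide their initial points together. The arc $\tau\cup\tau'$ joins points of opposite signs and $e$ is flexible, so $\tau'$ is good by Lemma~\ref{lem:slide}. By Lemma~\ref{lem:connected}, every tether of the same type as a good tether is good.

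It remains to find one good tether of the other type. Let $x$ be the endpoint of $\tau$. Since $e$ is standard, it has a removable accessory arc $\beta$ from $x$ to $x^*$. In the domain of $e$, consider the bigon between $\eta$ and $\eta^\tau$, together with the arc $\eta^\tau$ or the two capping disks. A regular neighborhood of this set consists of a disk whose only marked point is $x$, and possibly a second disk with no marked points. We can therefore isotope $\beta$ so that it leaves the bigon along $\tau$ and never returns to this set. Then $\beta=\tau\cup\tau'$, where $\tau'$ is a tether from the opposite side of $\eta$ to $x^*$. By Lemma~\ref{lem:slide}, $\tau'$ is good. As $x$ and $x^*$ have the same sign, $\tau'$ has the other type. This proves the claim.

A generic free isotopy from $\eta_0$ to $\eta'$ crosses marked points finitely often, and one at a time. It gives a sequence of cuts $\eta_0,\eta_1,\dots,\eta_m=\eta'$ in which neighbors differ, up to isotopy, by a push along a tether. A push across $x$ adds $v_x$ to the class of the cut in $\widehat S$. Since the cut is disjoint from $v_x$, this changes $q_f$ by $1$. We have $q_f(\eta_0)=0$ by Lemma~\ref{lem:values}, and $q_f(\eta')=0$ by hypothesis, so $m$ is even. Applying the claim to $\eta=\eta_1,\eta_3,\dots,\eta_{m-1}$ in turn shows that $\eta_2,\eta_4,\dots,\eta_m$ are removable.
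\end{proof}

\section{Classifying the standard immersions}\label{sec:class}

We prove Theorem~\ref{thm:class} by induction. To apply Proposition~\ref{prop:parity}, we first show that each case of the theorem implies flexibility in that case.

\begin{lemma}[Matching]\label{lem:match}
Fix a marking of $S$ for which Theorem~\ref{thm:class} holds. Let $f,f'$ be standard immersions with this marking, and let $(\alpha_i,\alpha_i^*)$, $1\le i\le n$, be mutually disjoint Whitney pairs.
\begin{enumerate}
\item There is a simple closed curve $c\subset S-P$, missing every $\alpha_i$, such that $f\simeq f'\circ T_c$.
\item If $q_f$ and $q_{f'}$ agree on each of the $n$ pairs, then $c$ can be chosen to miss every $\alpha_i^*$ as well.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $q_f+q_{f'}$ is linear, so it is given by intersection with a class $\xi\in H_1(\widehat S)$. By \eqref{eq:basic} and \eqref{eq:arf}, we have $\xi\cdot v_x=0$ for all $x$, and $q_{f'}(\xi)=0$. The first condition lets us represent $\xi$ by an embedded closed $1$-manifold in $S-P$.

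Remove its intersections with each $\alpha_i$ one at a time, by pushing them off an endpoint $x$. Each push changes the class by $v_x$, which we correct by adding a small circle about $x^*$. This circle misses all of the $\alpha_j$.

Under the hypothesis of (2), $\xi$ has zero intersection with each closed-up Whitney pair. The $1$-manifold then meets each $\alpha_i^*$ an even number of times. We remove these intersections in consecutive pairs, by surgery along subarcs of $\alpha_i^*$.

In either case, the complement in $S-P$ of the arcs to be avoided is connected. So we can band the components of the $1$-manifold together there, obtaining a single simple closed curve $c$ that represents $\xi$. (If it is empty, take a trivial curve.) By \eqref{eq:twist},
\[
q_{f'\circ T_c}(y)=q_{f'}(y)+\xi\cdot y=q_f(y).
\]
Theorem~\ref{thm:class} now gives $f\simeq f'\circ T_c$.
\end{proof}

\begin{corollary}\label{cor:flexible}
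If Theorem~\ref{thm:class} holds for a marking of $S$, then every standard immersion $f$ with this marking is flexible.
\end{corollary}

\begin{proof}
Given an arc $\alpha$ joining points of opposite signs, complete it to a Whitney pair $(\alpha,\alpha^*)$. Add kinks to an unknotted embedding so as to create all of the other marked points, and then perform a finger move with trace $(\alpha,\alpha^*)$. The resulting standard immersion $f'$ has the same marking as $f$. With $c$ as in Lemma~\ref{lem:match}(1), the pair $(\alpha,T_c^{-1}\alpha^*)$ is removable for $f'\circ T_c\simeq f$.
\end{proof}

The base of the induction is a variant of the argument in \cite{Dukes}.

\begin{lemma}\label{lem:base}
Theorem~\ref{thm:class} holds for spheres with one double point of each sign.
\end{lemma}

\begin{proof}
We may assume that the marking is that of the sphere $F$ in Example~\ref{ex:model}. Every standard immersion with this marking is equivalent to $F\circ h$ for a mapping class $h$ preserving the marking. The classes with $F\circ h\simeq F$ form a subgroup $E$. By \eqref{eq:half}, it contains the half twists about $a$ and $a'$, so we need only consider those $h$ which fix all four marked points.

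Let $\sigma$ be the half twist about $a$. Let $A$ be the Dehn twist about the boundary $c$ of a neighborhood of $\omega$, and put $B=\sigma A\sigma^{-1}$. The pure mapping class group of the four-marked sphere is the pure braid group on the three marked points of $a\cup\omega$, modulo its center \cite[Chapter 9]{FM}. That braid group is generated by $A$, $B$ and $\sigma^2$, and its center is generated by $AB\sigma^2$. Hence the pure mapping class group is generated by $A$ and $B$, and $AB=\sigma^{-2}$.

Lemma~\ref{lem:chart} gives $A^2\in E$. Since $\sigma\in E$, we also have $B^2\in E$ and $AB\in E$. These three elements generate all words of even length in $A^{\pm1},B^{\pm1}$. So every standard immersion with this marking is equivalent to $F$ or to $F\circ A$. The class of $c$ is $v_x+v_y$, where $x,y$ are the ends of $\omega$. It is nonzero and $q_F(c)=0$, so the forms of $F$ and $F\circ A$ differ by \eqref{eq:twist}.
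\end{proof}

In positive genus we use the following result, which is due to Montesinos \cite{Mon} for tori and to Hirose \cite[Theorem 1.2]{Hir} in general.

\begin{theorem*}[Montesinos, Hirose]
A diffeomorphism of an unknotted surface in $S^4$ extends to a diffeomorphism of $S^4$ if and only if it preserves the Rokhlin form.
\end{theorem*}

\begin{lemma}\label{lem:common}
If $S$ has genus $g\ge1$, then any two unknotted embeddings $u,u'\colon S\to S^4$ have a common removable curve.
\end{lemma}

\begin{proof}
A form of Arf invariant zero vanishes on $2^{2g-1}+2^{g-1}$ of the $2^{2g}$ classes. So $q_u$ and $q_{u'}$ have at least $2^g\ge 2$ common zeros. Let $c$ be a simple closed curve representing a nonzero one. We show that $c$ is removable for $u$; the same argument applies to $u'$.

Choose a curve $c'$ meeting $c$ once. Replacing it by $T_c\,c'$ if necessary, we may assume $q_u(c')=0$. The complement of a neighborhood of $c\cup c'$ then has Arf invariant zero. Continuing there, we extend $c,c'$ to a geometric symplectic basis on which $q_u$ vanishes. The same can be done starting from any removable curve $c_0$ for $u$. A diffeomorphism matching the two bases preserves $q_u$ and carries $c_0$ to $c$. It extends over $S^4$, so $c$ is removable.
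\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Equivalent immersions have equal forms. For the converse, suppose that $q_f=q_{f'}$. We induct on $g+k$, where $g$ is the genus of $S$ and $k\ge2$ is the number of double points. The case $g=0$, $k=2$ is Lemma~\ref{lem:base}. In the remaining cases, the inductive hypothesis and Corollary~\ref{cor:flexible} supply the flexibility required by Proposition~\ref{prop:parity}.

Suppose first that $g=0$ and $k\ge3$. Choose a double point whose deletion leaves double points of both signs. Let $\delta$ and $\delta'$ be accessory arcs for it which are removable for $f$ and $f'$, respectively. Two arcs in a sphere with the same endpoints are freely isotopic, and $q_f(\delta')=q_{f'}(\delta')=0$ by Lemma~\ref{lem:values}(2). So $\delta'$ is removable for $f$ by Proposition~\ref{prop:parity}. Write $f\simeq e_{\delta'}$ and $f'\simeq e'_{\delta'}$ with $e,e'$ standard. These have the same marking, and $q_e=q_{e'}$ by Lemma~\ref{lem:values}(1). By induction $e\simeq e'$, and therefore $f\simeq f'$.

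Now suppose that $g\ge1$. Up to equivalence, $f$ and $f'$ are obtained by adding kinks to unknotted embeddings $u$ and $u'$. Take a common removable curve for $u$ and $u'$ from Lemma~\ref{lem:common}. Isotope it in the unmarked surface to a curve $\gamma$ missing the traces of the kinks of $f$, and to a curve $\gamma'$ missing those of $f'$. By repeated use of Lemma~\ref{lem:exchange}, $\gamma$ is removable for $f$ and $\gamma'$ is removable for $f'$. The two curves are freely isotopic, and $q_f(\gamma')=q_{f'}(\gamma')=0$. So $\gamma'$ is removable for $f$ by Proposition~\ref{prop:parity}.

Thus $f$ and $f'$ are equivalent to stabilizations, both with trace $\gamma'$, of standard immersions $e$ and $e'$ of genus $g-1$. Using the same annular neighborhood of $\gamma'$ for both, we may take $e$ and $e'$ to have the same domain, marking and parametrized feet. Lemma~\ref{lem:values}(1) gives $q_e=q_{e'}$, so $e\simeq e'$ by induction. By Lemma~\ref{lem:chart}, either $f'\simeq f$ or $f'\simeq f\circ T_{\gamma'}$. The class of $\gamma'$ is nonzero and $q_f(\gamma')=0$, so $T_{\gamma'}$ does not preserve $q_f$. This rules out the second possibility.
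\end{proof}

\section{Comparing the two unknotting numbers}\label{sec:applications}

Let $\Sigma$ be obtained from an unknotted surface by $n$ finger moves, and let $f\colon S\looparrowright S^4$ parametrize it. There is nothing to prove below when $n=0$, so assume $n\ge1$. Then $f$ is standard by Lemma~\ref{lem:closed} and has double points of both signs, so Lemma~\ref{lem:match} applies. We will also use that any two ordered collections of $2n$ disjoint oriented arcs in $S$ are related by a diffeomorphism.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Let $(\alpha_i,\alpha_i^*)$ be the Whitney pair of $V_i$. Since $\ucw(K)\le n$, there is a surface $\Sigma'$, also obtained from an unknotted surface by $n$ finger moves, with a Whitney system $V_1',\dots,V_n'$ leading to $K$. Choose a parametrization $f'$ of $\Sigma'$ for which the Whitney pair of $V_i'$ is $(\alpha_i,\alpha_i^*)$, with the same signs at its ends. Then $f$ and $f'$ are standard and have the same marking.

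Both $q_f$ and $q_{f'}$ vanish on all $n$ pairs, by Lemma~\ref{lem:values}(2). Lemma~\ref{lem:match}(2) therefore gives $f=\Phi\circ f'\circ T_c$, where $\Phi$ is isotopic to the identity and $T_c$ fixes all $2n$ arcs. The disks $W_i=\Phi(V_i')$ form a Whitney system for $\Sigma$ leading to $K$, and
\[
\partial W_i=\Phi\big(f'(\alpha_i\cup\alpha_i^*)\big)=f(\alpha_i\cup\alpha_i^*)=\partial V_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tubed}]
Let $\alpha_1,\dots,\alpha_n$ be tubing arcs as in Definition~\ref{def:tubed}. Disjoint arcs do not separate $S$, so we can complete them to disjoint Whitney pairs $(\alpha_i,\alpha_i^*)$. Let $W_1,\dots,W_n$ be the Whitney system that undoes the finger moves. Choose a second parametrization $f'$ of $\Sigma$, with the same marking as $f$, for which the Whitney pair of $W_i$ is $(\alpha_i,\alpha_i^*)$.

By Lemma~\ref{lem:match}(1), we have $f=\Phi\circ f'\circ T_c$ with $T_c$ fixing each $\alpha_i$. So the disks $\Phi(W_i)$ form a Whitney system for $\Sigma$ which leads to an unknotted surface, and $f(\alpha_i)$ is a boundary arc of $\Phi(W_i)$. By Lemma~\ref{lem:tubing}, the tubed surface is obtained from an unknotted surface by stabilizations. It is unknotted by Lemma~\ref{lem:closed}.
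\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=\ucw(K)$, and take $\Sigma$ as above with a Whitney system leading to $K$. Tube $\Sigma$ along one boundary arc of each disk. The resulting surface is obtained from $K$ by $n$ stabilizations by Lemma~\ref{lem:tubing}, and it is unknotted by Theorem~\ref{thm:tubed}. Hence $\ust(K)\le n$.
\end{proof}

\section{Questions}

Our methods leave the following problems open.

\begin{enumerate}
\item Which diffeomorphisms of a standard immersed surface extend smoothly over $S^4$ when all of its double points have the same sign? The graphs of Lemma~\ref{lem:connected} then have no edges.

\item Singh's inequality $d_{\textup{st}}\le d_{\textup{sing}}+1$ \cite{Singh} counts the handles and double points present at one time, for pairs of surfaces in any orientable $4$-manifold. Can its $+1$ be dropped when the pair is a $2$-knot and the unknot in $S^4$? The intermediate immersions need not be standard in that setting.

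\item Can $\ucw(K)-\ust(K)$ be larger than $1$ for a $2$-knot? This is Question 4 of \cite{JKRS}, and a conditional example is given in \cite[Theorem F]{Jab}. By Theorem~\ref{thm:main}, the difference is never negative.
\end{enumerate}

\end{document}
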